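\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\m}{\mathrm}
\newcommand{\rH}{r_{\textsf{H}}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\begin{center}
{\Large\bf\textsf{Event Horizons That Do Wrinklify}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\centerline{\textsf{ABSTRACT}}
\medskip
It has been asked whether the Second Law can favour a wrinkled event horizon over a round one of the same mass. We show that it can. We work in Einstein-Maxwell theory in AdS$_4$, with a local, rotationally invariant boundary condition for which we prove a positive energy theorem without symmetry assumptions. Every sufficiently large AdS-Schwarzschild black hole is then unstable. We construct static, uncharged black holes with more entropy than the AdS-Schwarzschild black hole of the same mass, and with horizons wrinkled at any prescribed even multipole order. They are stable, in the sense of non-negative canonical energy, against perturbations with no symmetry.

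\section*{\large\textsf{1. Allowing Wrinkles}}

The entropy of a black hole is measured by the area of its horizon, and crumpling a surface is a good way to give it more area. One might therefore expect the Second Law to disfavour round horizons, perhaps in favour of something like Barrow's rough black holes \cite{barrow}. McInnes and Ong \cite{MO} named this hypothetical process ``wrinklification''. They observed that it would be forbidden if no stable black hole were \emph{superentropic with respect to mass}, that is, had more entropy than the AdS-Schwarzschild black hole of the same mass.

They then proposed an exception: an over-rotating AdS$_5$-Kerr black hole, with an entropy ratio of about $1.313$, which passes three tests of stability. Its horizon is not wrinkled, and the existence of stable wrinkled black holes was left open. Its metric is also locally isometric to that of an ordinary AdS$_5$-Kerr black hole \cite{CLP}, so the comparison depends on the global identifications and on the mass assigned to it.

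Later work shows how difficult the problem is. A superentropic black hole violates the AdS Penrose inequality \cite{EH,folk}, of which a proof under the dominant energy condition has been announced \cite{OAI}. Buchel \cite{buchel} has found, numerically, homogeneous black branes which gain entropy through a scalar-Gauss-Bonnet coupling. The closest result to ours is that of Hao and Yu \cite{HY}, who prove that a scalar with a Robin boundary condition can give superentropic black holes while the energy remains positive. Their analysis, including positivity, is confined to spherical symmetry. They also prove that, in their setting, the effect is limited to black holes smaller than the AdS scale, and never lowers the equilibrium free energy.

Deformed horizons are known too. They can be produced by imposing an external multipole field at infinity \cite{costa,HR,CDK}, and they have been seen numerically to develop from hairy black holes in a spinodal region \cite{ning}. What has been missing, as far as we know, is a theory with a stable vacuum in which AdS-Schwarzschild itself loses to a stable wrinkled black hole.

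Here we will give such a theory. The bulk is Einstein-Maxwell theory in four dimensions, with $8\pi G=1$ and unit AdS radius, and the boundary is the round $\mathbb{R}\times S^2$. In the manner of designer gravity \cite{witten,HH}, the conserved mass is
\begin{equation}\label{W}
\MM=M+W[\rho],\qquad
W[\rho]=\oint_{S^2}\left\{\frac c2\big[(\Delta+k)\rho\big]^2+\frac c4\rho^4-\frac a2\rho^2\right\}.
\end{equation}
Here $M$ is the usual bulk mass, $\rho$ is the charge density at infinity, $a$ and $c$ are positive couplings, and $k=\ell(\ell+1)$ for an integer $\ell\geq1$. The functional $W$ is that of Swift and Hohenberg \cite{SH}. It singles out no direction, and it contains no source. The total charge is always zero, so by Birkhoff's theorem AdS-Schwarzschild is the \emph{only} spherically symmetric black hole.

We will prove that, for each $\ell$, there are constants $a_\ell>0$ and $r_\ell\geq2$ with the following properties.

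\begin{itemize}
\item[(A)] If $a\leq a_\ell$ and $c\geq1$, then all complete maximal initial data have $\MM\geq M/2\geq0$, and $\MM=0$ only for AdS.
\item[(B)] Every AdS-Schwarzschild black hole of radius $\rH\geq1/a$ has an exponentially growing mode of multipole order $\ell$.
\item[(C)] For each $r_{\max}$ there is a $c_0$ such that the following holds whenever $c\geq c_0(1+a)$ and $\max(r_\ell,1/a)\leq\rH\leq r_{\max}$. There is a static, uncharged black hole with the temperature of the AdS-Schwarzschild black hole of radius $\rH$, but with lower free energy. Its mass is less than that of the AdS-Schwarzschild black hole of the same entropy. The Gauss curvature of its horizon has a non-zero component of multipole order $2\ell$. It is stable: the second variation of $\MM-TS$ is non-negative along every family of maximal initial data with minimal inner boundary.
\end{itemize}

All three statements apply to the same theory if we take $a$ small and then $c$ large. The entropy gain is then small. If one does not insist on (A), the entropy ratio in (C) can be made as large as one likes.

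\section*{\large\textsf{2. Polarised Black Holes}}

The bulk Lagrangian is $\frac12(R+6)-\frac14F_{ab}F^{ab}$, and a horizon of area $A$ has entropy $S=2\pi A$. On a maximal slice $(\Sigma,g,K)$, with electric and magnetic fields $E$ and $B$, the constraints include
\begin{equation}\label{con}
R_g+6=|K|^2+E^2+B^2,\qquad \m{div}\,E=0 .
\end{equation}
The AdS-Schwarzschild metric is $-f\m{d}t^2+\m{d}r^2/f+r^2\m{d}\Omega^2$, with $f=1+r^2-2m/r$. Its mass is $M_0=8\pi m$, its entropy is $S_0=8\pi^2\rH^2$, and its surface gravity is $\kappa=2\pi T=(1+3\rH^2)/2\rH$.

Let $\rho$ be the limit of $r^2$ times the outward component of $E$, so that $\oint\rho=0$. We require the normal magnetic flux to vanish at infinity. The tangential electric field on the boundary is then the gradient of a function $\mu$, and our boundary condition is
\begin{equation}\label{bc}
\mu+\frac{\delta W}{\delta\rho}=\text{constant on }S^2 .
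\end{equation}
Poynting's theorem gives $\m{d}M/\m{d}t=\oint\mu\,\partial_t\rho=-\m{d}W/\m{d}t$, so $\MM$ is conserved. For $W=0$ this is the usual reflecting condition. We write $\mathcal{H}_j$ for the spherical harmonics of degree $j$, a subscript $j$ for the projection onto them, and $\|\cdot\|$ for $L^2$ norms.

\subsubsection*{\textsf{2.1 Large Round Black Holes Are Unstable}}

Linear Maxwell perturbations of AdS-Schwarzschild decouple from gravity. Take an electric mode with radial field $e^{\gamma t}\psi(r)Y/r^2$, where $Y\in\mathcal{H}_\ell$. Gauss's law gives $\mu=e^{\gamma t}Yf\psi'/k$ at infinity. The field equation and (\ref{bc}) become
\begin{equation}\label{mode}
(f\psi')'=\left(\frac{k}{r^2}+\frac{\gamma^2}{f}\right)\psi,\qquad
\left.\frac{f\psi'}{k}\right|_\infty=a\,\psi(\infty).
\end{equation}
Define
\begin{equation}
\lambda(\gamma)=\min_{\psi(\infty)=1}\int_{\rH}^\infty\left(\frac{f\psi'^2}{k}+\frac{\psi^2}{r^2}+\frac{\gamma^2\psi^2}{kf}\right)\m{d}r .
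\end{equation}
The minimiser solves the differential equation, with $f\psi'/k\to\lambda(\gamma)$ at infinity. For $\gamma>0$ it decays at the horizon, so the mode is regular on the future horizon.

The function $\lambda(\gamma)$ is continuous and unbounded. It tends to $\lambda_\ell:=\lambda(0)$ as $\gamma\to0$, as one sees by cutting off the static minimiser logarithmically at the horizon. The trial function $\psi=1$, which is not the minimiser, gives
\begin{equation}\label{lam}
0<\lambda_\ell<1/\rH .
\end{equation}
If $\rH\geq1/a$, there is therefore a $\gamma>0$ with $\lambda(\gamma)=a$. This proves (B).

Instabilities caused by Robin conditions are known \cite{AD}. The important point here is (\ref{lam}). The number $\lambda_\ell$ is the energy cost of polarising the spacetime, and \emph{a large black hole makes polarisation cheap}. An attraction too weak to disturb the vacuum can still destabilise the black hole.

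\subsubsection*{\textsf{2.2 A Spectral Gap}}

To construct nonlinear solutions, we pass to the Euclidean AdS-Schwarzschild metric $\bg_0$ on $\mathbb{R}^2\times S^2$, with Euclidean time $\tau$ of period $\beta=1/T$. On symmetric tensors, put
$$
P=\nabla^*\nabla-2\mathring R,\qquad (\mathring Rh)_{ab}=R_{acbd}h^{cd}.
$$
The non-degeneracy of $P$ for large black holes is known \cite{CDK2}, and its positivity has been seen numerically \cite{prest}. We need a lower bound, and there is a short proof of one.

On pure traces, $P=-\Delta+6$. Let $h$ be trace-free, and put $w=m/r^3$. The sectional curvatures of the coordinate planes are $-1+2w$ (twice) and $-1-w$ (four times). The eigenvalues of $\mathring R$ on trace-free tensors are therefore $1+4w$, $1+w$ and $1-2w$. Koiso's integration by parts \cite{besse} gives
$$
\int|\nabla h|^2\geq\int\nabla_ch_{ab}\nabla^ah^{cb}=\int\left(|\m{div}\,h|^2+3|h|^2+\langle\mathring Rh,h\rangle\right).
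$$
On the other hand, $\int|\nabla h|^2\geq\int(-\Delta\varphi/\varphi)|h|^2$ for any positive function $\varphi$, and $\varphi=r^{-3}$ has $-\Delta\varphi/\varphi=18w-6/r^2$. We obtain two bounds:
$$
\int\langle Ph,h\rangle\geq\int(2-4w)|h|^2,\qquad
\int\langle Ph,h\rangle\geq\int\left(10w-2-\frac{6}{r^2}\right)|h|^2 .
$$
Adding them with weights $5/7$ and $2/7$ eliminates $w$. Thus
\begin{equation}\label{gap}
\int\langle Ph,h\rangle\;\geq\;\frac67\left(1-\frac{2}{\rH^2}\right)\|h\|^2\;\geq\;\frac37\|h\|^2\qquad(\rH\geq2).
\end{equation}

\subsubsection*{\textsf{2.3 Black Holes With Prescribed Charge Density}}

We now ignore (\ref{bc}) for the moment, and construct a black hole of temperature $T$ for every small $\rho$. The method is that of \cite{CDK}; we give the version we need. In Sections 2.3 to 5, constants are uniform for $2\leq\rH\leq r_{\max}$, and do not depend on $a$ or $c$.

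By electromagnetic duality, we can represent a static electric field by the closed spatial two-form $F=*_gE$. We then have to solve the real Euclidean equations
\begin{equation}\label{EM}
\Ric+3\bg=\Theta,\qquad \m{d}F=\m{d}{*F}=0,\qquad \Theta_{ab}=F_{ac}F_b{}^c-\tfrac14\bg_{ab}F_{cd}F^{cd}.
\end{equation}
Let $C^{j,\alpha}_\delta$ denote the H\"older space of tensors decaying like $r^{-\delta}$, as in \cite{lee}, and take $\alpha=1/2$, $\delta=5/2$. We seek $\bg=\bg_0+h$, with $h\in C^{2,\alpha}_\delta$ invariant under translations and reflections of $\tau$.

The metric $r^{-2}\bg$ extends to a $C^{2,\alpha}$ metric on the compact manifold $D^2\times S^2$, and Maxwell's equations are conformally invariant. A function $\rho\in C^{1,\alpha}(S^2)$ of mean zero is the curl of a unique co-closed one-form on $S^2$. We use this one-form as the tangential boundary value of a potential for $F$. The resulting boundary problem for the Hodge Laplacian is uniquely solvable, because $H^1(D^2\times S^2,\partial)=0$. By the Schauder estimates, $F$ is $C^{1,\alpha}$ up to the boundary, linear in $\rho$ and smooth in $h$. By uniqueness, it is static and spatial. Its stress tensor $\Theta$ decays like $r^{-4}$.

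Insert this $F$ into the first of equations (\ref{EM}), and add the usual Bianchi gauge-fixing term. The derivative of the resulting equation with respect to $h$, at $h=\rho=0$, is $P/2$. Lee's theorem \cite[Theorem C and Proposition D]{lee} states that $P:C^{2,\alpha}_\delta\to C^{0,\alpha}_\delta$ is an isomorphism for $0<\delta<3$ if its $L^2$ kernel is trivial, which (\ref{gap}) guarantees. The implicit function theorem gives a solution $h(\rho)$, smooth and even in $\rho$, and equivariant under rotations. Since $\Theta$ is conserved and trace-free, the gauge vector is annihilated by $\nabla^*\nabla-\Ric$. It decays, and $\Ric<0$, so it vanishes.

We thus have a solution $\bg=V^2\m{d}\tau^2+g$ of (\ref{EM}), smooth in the interior. It continues to a static black hole with lapse $V$ and surface gravity $\kappa$. On the exterior slice $\Sigma$,
\begin{equation}\label{static}
\Delta_gV=\left(3+\tfrac12E^2\right)V,\qquad VE=\nabla\Phi,
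\end{equation}
where $\Phi$ vanishes on the horizon and equals $\mu$ at infinity. The mass $M$ is well defined \cite{CH}, since $\delta>3/2$ and $V(R_g+6)$ is integrable.

For static fields with no conical singularity, on or off shell, the Euclidean action divided by $\beta$ is \cite{HawkH}
\begin{equation}\label{I}
\mathcal{I}=M-\kappa A-\frac12\int_\Sigma V\,(R_g+6-E^2).
\end{equation}
At a solution, its first variation is $\int_\Sigma\nabla\Phi\cdot\delta E=\oint\mu\,\delta\rho$, where $\delta E$ is the variation of the flux density. The bulk free energy $\FF[\rho]=M-TS$ of our family is therefore a smooth function, with $\delta\FF/\delta\rho=\mu$. To first order in $\rho$, the field is the static mode of Section 2.1. Hence
\begin{equation}\label{Fexp}
\mu=\sum_{j\geq1}\lambda_j\rho_j+O(\rho^3),\qquad
\FF[\rho]=\FF_0+\frac12\sum_{j\geq1}\lambda_j\|\rho_j\|^2+O(\rho^4),
\end{equation}
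where $\FF_0=M_0-TS_0$, and the remainders are controlled by the $C^{1,\alpha}$ norm of $\rho$.

\section*{\large\textsf{3. Polarised Black Holes Can Be Superentropic With Respect to Mass}}

The boundary condition (\ref{bc}) says that $\rho$ is a critical point of $\FF+W$. Explicitly,
\begin{equation}\label{SHeq}
(\Delta+k)^2\rho+\rho^3-\frac ac\,\rho+\frac1c\,\mu[\rho]=\text{constant}.
\end{equation}
Write $\rho=Y+z$, with $Y\in\mathcal{H}_\ell$ and $z$ orthogonal to $\mathcal{H}_0\oplus\mathcal{H}_\ell$. On such functions $z$, the operator $(\Delta+k)^2$ is an isomorphism from $C^{4,\alpha}$ to $C^{0,\alpha}$. For $Y$, $a/c$ and $1/c$ small, we can therefore solve the corresponding projection of (\ref{SHeq}) for $z=z(Y)$. The equation is odd, and its linear part preserves each $\mathcal{H}_j$. So $z=O(\|Y\|^3)$, uniformly in the couplings.

It remains to find a critical point of a function on the finite-dimensional space $\mathcal{H}_\ell$:
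\begin{equation}\label{phi}
\begin{split}
\phi(Y)&:=(\FF+W)[Y+z(Y)]-\FF_0\\
&\phantom{:}=-\frac12(a-\lambda_\ell)\|Y\|^2+\frac c4\oint Y^4+O\big(\|Y\|^4+c\|Y\|^6\big).
\end{split}
\end{equation}
On a small fixed ball, and for large $c$, the remainder is at most $\frac c8\oint Y^4$ in absolute value. By (\ref{lam}) we have $a>\lambda_\ell$, so $\phi$ is negative for small $Y\neq0$. Since $\oint Y^4\geq\|Y\|^4/4\pi$, it is positive when $\|Y\|^2\geq16\pi a/c$. For small $a/c$, then, $\phi$ attains its minimum over the ball at an interior point $Y_*$, and
\begin{equation}\label{Ystar}
\phi(Y_*)<0,\qquad 0<\|Y_*\|^2<16\pi a/c .
\end{equation}
The black hole with $\rho=Y_*+z(Y_*)$ satisfies the field equations and the boundary condition exactly. This is the object described in (C).

Its free energy $\MM-TS=\FF_0+\phi(Y_*)$ is less than $\FF_0$. Now regard the AdS-Schwarzschild mass as a function $M_0(S)$ of the entropy. For $\rH\geq1$, that is, above the Hawking-Page temperature, $M_0(S)-TS$ has its global minimum $\FF_0$ at $S=S_0$. Therefore
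\begin{equation}\label{super}
\MM\;<\;\FF_0+TS\;\leq\;M_0(S).
\end{equation}
Since $M_0(S)$ is increasing, \emph{the black hole has more entropy than the AdS-Schwarzschild black hole of mass $\MM$}. (The latter exists when $\MM>0$, which is the case whenever $a^2/c$ is small.)

Let us see how large the gain is. Let $q$ be the minimum of $\oint Y^4$ over the unit sphere of $\mathcal{H}_\ell$. At fixed $a$ and $\rH$, equation (\ref{phi}) gives $\phi(Y_*)\sim-(a-\lambda_\ell)^2/4qc$ as $c\to\infty$. We also have $S-S_0=O(1/c)$, so the two sides of the second inequality in (\ref{super}) differ by $O(1/c^2)$. The excess over the AdS-Schwarzschild entropy at the same mass is thus
\begin{equation}
\Delta S=\frac{(a-\lambda_\ell)^2}{4qcT}\,\big(1+o(1)\big).
\end{equation}

Alternatively, put $a=\vartheta\sqrt c$ with $\vartheta$ fixed, and let $c\to\infty$. The hypotheses of (C) still hold. Now $Y_*\to0$ and $S\to S_0$, while $\MM\to M_0-\vartheta^2/4q$. We can choose $\vartheta$ to make this limit positive and as small as we wish, so the entropy ratio is unbounded. In this regime, however, the attraction is strong enough to destabilise AdS as well. We regard the regime in which (A) holds as the more significant one.

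\section*{\large\textsf{4. Their Horizons Are Wrinkled}}

A non-uniform electric field does not obviously imply a non-round horizon, so we must compute the curvature $\mathcal{K}$ of the horizon.

At order $Y^2$, the component $\mathcal{K}_{2\ell}$ is a rotationally equivariant quadratic function of $Y$. Since $\mathcal{H}_{2\ell}$ occurs once in $\mathcal{H}_\ell\otimes\mathcal{H}_\ell$, it is a fixed multiple of $(Y^2)_{2\ell}$. We can find the multiple by complexifying, and taking $Y=(\sin\theta\,e^{i\varphi})^\ell$. Then $Z=Y^2$ lies in $\mathcal{H}_{2\ell}$, with eigenvalue $\bar k=2\ell(2\ell+1)$. On the unit sphere,
$$
\nabla Y\cdot\nabla Y=-\ell^2Z,\qquad
(\nabla_AY\nabla_BY)^{\m{TF}}=\frac{\ell}{4\ell-2}\,(\nabla_A\nabla_BZ)^{\m{TF}},
$$
where TF denotes the trace-free part. The first-order potential is $\Phi=p(r)Y$, with
\begin{equation}
(r^2p')'=kp/f,\qquad p(\rH)=0,\qquad r^2p'\to1\ \text{ at infinity}.
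\end{equation}

In Regge-Wheeler gauge, the metric to order $Y^2$ is
\begin{equation}
-f(1+2nZ)\,\m{d}t^2+(1+2bZ)\,\frac{\m{d}r^2}{f}+r^2(1+2uZ)\,\m{d}\Omega^2 ,
\end{equation}
with $n,b,u$ functions of $r$. The transformation to this gauge has radial component proportional to $f$, so it preserves the location and regularity of the horizon. That component is $O(r^{3-\delta})$ at infinity, so $n$ and $u$ tend to zero. We want $u(\rH)$.

The trace-free angular, mixed and radial Einstein equations give, with $U=n+u$,
\begin{align}
&\eta:=n+b=\frac{\ell}{4\ell-2}\,\frac{p^2}{f},\\
&fU'+f'n=j_1:=\frac{pp'}{2}+\eta\left(\frac{f'}{2}+\frac fr\right),\label{e1}\\
&\left(\frac{2f}{r}+f'\right)U'-f'n'+6n-\frac{\bar k-2}{r^2}\,U=-j_2,\label{e2}
\end{align}
where $j_2=\frac12\big(p'^2+\ell^2p^2/fr^2\big)-2\eta\,(3+r^{-2})$. By (\ref{e1}), $n$ vanishes at the horizon, so $u=U$ there. Eliminating $n$, and using $f''+2f'/r=6$, we find
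\begin{equation}\label{master}
\left(\frac{f^2}{f'^2}\,U'\right)'=\frac{f}{f'^2}\left(\frac{\bar k-2}{r^2}\,U-j\right),\qquad
j=j_2-(rf')^2\left(\frac{j_1}{(rf')^2}\right)' .
\end{equation}

Now put $r=\rH x$, $f=\rH^2\hat f$ and $p=\hat p/\rH$, and write $(n,u,U,j)=\rH^{-4}(\hat n,\hat u,\hat U,\hat\jmath)$. Primes on hatted quantities denote $x$-derivatives. With $e=\rH^{-2}$, we have $\hat f=x^2-1/x+e(1-1/x)$. The boundary conditions turn (\ref{master}) into
$$
\hat U(x)=\int_x^\infty\m{d}x_1\,\frac{\hat f'(x_1)^2}{\hat f(x_1)^2}\int_1^{x_1}\m{d}x_2\,\frac{\hat f}{\hat f'^2}\left(\hat\jmath-\frac{e(\bar k-2)}{x_2^2}\,\hat U\right).
$$
The double integral maps functions bounded by a multiple of $x^{-2}$ to bounded functions. Both it and $x^2\hat\jmath$ depend continuously on $e$, in the supremum norm, down to $e=0$. For small $e$ the equation is therefore a contraction, and $\hat U$ converges uniformly to the unique solution with $e=0$.

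That solution is elementary. At $e=0$ we have $\hat p=1-1/x$, and substitution in (\ref{e1}) and (\ref{e2}) verifies that
$$
\hat u=\frac{\xi}{x},\qquad
\hat n=\frac{1}{2\hat f}\left(\xi\hat f'-\frac1x+\frac1{2x^2}\right),\qquad
\xi=\frac16+\frac{\ell}{4\ell-2}\int_1^x\frac{\hat p^2}{\hat f}.
$$
The constant $1/6$ is fixed by regularity at $x=1$. (This is a weakly charged planar black hole, in a displaced radial coordinate.) Thus $\rH^4u(\rH)\to1/6$ as $\rH\to\infty$. We choose $r_\ell\geq2$ so that $u(\rH)>0$ for all $\rH\geq r_\ell$.

For the black hole of Section 3, it follows that
\begin{equation}\label{wrinkle}
\mathcal{K}_{2\ell}=\frac{(2\ell-1)(2\ell+2)}{\rH^2}\,u(\rH)\,(Y_*^2)_{2\ell}+O(\|Y_*\|^4).
\end{equation}
Finally, $(Y^2)_{2\ell}\neq0$ for every $Y\neq0$. Otherwise the irreducible polynomial $x_1^2+x_2^2+x_3^2$ would divide the square of the harmonic polynomial $Y$, and hence $Y$ itself, which is impossible. By compactness, $\|(Y^2)_{2\ell}\|$ is at least a constant times $\|Y\|^2$. So the first term in (\ref{wrinkle}) dominates when $a/c$ is small, and \emph{the horizon is wrinkled at order $2\ell$}.

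\section*{\large\textsf{5. Matters of Stability}}

Our criterion is the one appropriate to the Second Law: no perturbation should increase the entropy at fixed mass, to second order. This is the canonical energy criterion of Hollands and Wald \cite{HW}, here in maximal gauge. We prove the stronger statement in (C), which does not fix the mass. That such questions are related to Euclidean negative modes is an old idea \cite{reall}, but the connection needs care at the horizon.

\subsubsection*{\textsf{5.1 Stability Against Euclidean Negative Modes}}

Consider one of the solutions of Section 2.3, with $\rho$ of size $\epsilon$. Along a family of static fields through it, with parameter $s$ and tangent $(h,\dot F)$, we have
\begin{equation}\label{Qdef}
\ddot{\mathcal{I}}=Q(h,\dot F)+\oint\mu\,\ddot\rho ,
\end{equation}
where $\beta Q$ is the Hessian of the Euclidean action. This form is bounded for $h$ in the Sobolev space $H^1$ and $\dot F$ closed and in $L^2$. We claim that, for small $\epsilon$,
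\begin{equation}\label{Qpos}
Q(h,\dot F)\geq0\quad\text{whenever $h$ preserves the scalar curvature of $\bg$ to first order.}
\end{equation}

The form $Q$ is invariant under compactly supported infinitesimal diffeomorphisms, and hence, by density, under those in $H^2$. Since $\Ric\leq-2\bg$, the operator $\nabla^*\nabla-\Ric$ maps $H^2$ onto $L^2$. We can therefore impose the Bianchi gauge $\m{div}\,h=\frac12\m{d}(\tr h)$. This does not affect the hypothesis of (\ref{Qpos}), since the background scalar curvature is the constant $-12$. With $h^\circ$ the trace-free part of $h$, the standard second variation formula is
\begin{equation}
\beta Q=\frac14\int\langle Ph^\circ,h^\circ\rangle-\frac1{16}\int\tr h\,(-\Delta+6)\,\tr h+\frac12\|\dot F\|^2+O(\epsilon)\big(\|h\|^2+\|\dot F\|^2\big).
\end{equation}
The error terms are algebraic, and each contains the background field $F$.

The second term has the familiar wrong sign. But in this gauge our hypothesis reads $(-\Delta+6)\,\tr h=2\langle\Theta,h\rangle$, so that both this term and $\|\tr h\|^2$ are $O(\epsilon^4)\|h\|^2$. The gap (\ref{gap}) persists, with a slightly smaller constant, because $\bg$ is uniformly $C^2$-close to $\bg_0$. This proves (\ref{Qpos}).

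\subsubsection*{\textsf{5.2 Stability Against Changes of Pattern}}

Given $\dot\rho$, let $(h_1,\dot F_1)$ be the corresponding tangent to the family of Section 2.3. All members of that family have scalar curvature $-12$, so the Hessian of the bulk free energy satisfies
$$
\FF''(\dot\rho,\dot\rho)=Q(h_1,\dot F_1)\geq0 .
$$

Now take the black hole of Section 3. Any $\dot\rho$ of mean zero is the sum of a tangent to the graph of $z(Y)$ and a function $\dot z$ orthogonal to $\mathcal{H}_0\oplus\mathcal{H}_\ell$. These two parts are orthogonal with respect to $\FF''+W''$, as one sees by differentiating the equation that defines $z(Y)$. On the first part, $\FF''+W''$ is the Hessian of $\phi$ at its minimum. On the second, $W''\geq(16c-a)\|\dot z\|^2\geq0$, since the other non-zero eigenvalues of $-\Delta$ differ from $k$ by at least $4$. Hence
\begin{equation}\label{Hess}
(\FF''+W'')(\dot\rho,\dot\rho)\geq0 .
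\end{equation}

Next, let $(h,\dot F)$ be any static perturbation satisfying the hypothesis of (\ref{Qpos}), with boundary value $\dot\rho$. Split it as $(h_1,\dot F_1)+(h_2,\dot F_2)$. The first part solves the linearised field equations, and the second has zero charge density at infinity. Their cross term in $Q$ therefore vanishes on integration by parts. Applying (\ref{Qpos}) to the second part, we obtain
\begin{equation}\label{QW}
Q(h,\dot F)+W''(\dot\rho,\dot\rho)\;\geq\;(\FF''+W'')(\dot\rho,\dot\rho)\;\geq\;0 .
\end{equation}

\subsubsection*{\textsf{5.3 Stability Against General Perturbations}}

Now let $(g_s,K_s,E_s,B_s)$ be a smooth family of uncharged maximal initial data on $\Sigma$, with minimal inner boundary of area $A_s$, which reduces to our black hole at $s=0$. We assume the asymptotics of Section 2.3, namely $g_s-g\in C^{2,\alpha}_\delta$ and $E_s\in C^{0,\alpha}_2$, with $\rho_s\in C^{4,\alpha}$ and $V(|K_s|^2+B_s^2)$ integrable. No symmetry is assumed.

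We want to complete these data to Euclidean metrics to which (\ref{QW}) applies. The scalar curvature of $V^2\m{d}\tau^2+g$ is $R_g-2\Delta_gV/V$. By (\ref{con}), it stays equal to $-12$ to first order provided that the lapse satisfies the first of equations (\ref{static}) to first order. But we also need $V=0$ and $|\nabla V|=\kappa$ on the inner boundary, which is one condition too many. The remedy is to let the boundary move.

Use Gaussian coordinates for each $g_s$, with $\zeta$ the distance from the boundary. The background lapse is $V=\kappa\zeta+O(\zeta^3)$. Let $\nu$ solve the linearised lapse equation
$$
\left(\Delta_g-3-\tfrac12E^2\right)\nu=-\frac{\m{d}}{\m{d}s}\bigg|_{0}\left(\Delta_{g_s}-\tfrac12E_s^2\right)V,\qquad \partial_\zeta\nu\big|_{\zeta=0}=0 .
$$
This Neumann problem is coercive. Its source is $O(r^{-3/2})$, and $r^{-3/2}$ is a barrier at infinity, so $\nu/V=O(r^{-\delta})$.

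Put $\chi=-\nu|_{\zeta=0}/\kappa$. Extend the data smoothly across the boundary, move the boundary to $\zeta=s\chi$, and pull back to $\Sigma$ using Gaussian coordinates based on the new boundary. To first order, this is a diffeomorphism generated by a compactly supported vector field $X$, with $X^\zeta=\chi$ near the boundary. In the new description, the linearised lapse equation is solved by $v=\nu+X(V)$. By our choice of $\chi$, we have $v=O(\zeta^2)$.

The metrics $(V+sv)^2\m{d}\tau^2+g_s$ thus have no conical singularity, and their scalar curvature is $-12$ to first order. Their $s$-derivatives are Lipschitz tensors on $\mathbb{R}^2\times S^2$, and those of $F_s=*E_s$ are bounded. The boundary terms which arise in varying the action outside a thin tube about the horizon are then proportional to its circumference, and vanish in the limit. So (\ref{Qdef}) and (\ref{QW}) apply.

It remains to evaluate (\ref{I}). The constraints can fail only in the added region, whose thickness is $O(s)$ and on which both the lapse and the failure are $O(s)$. This contributes $O(s^3)$. The old boundary is minimal in $g_s$, and totally geodesic at $s=0$, so the new one has area
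$$
A_s+\frac{s^2}{2}\oint_{\m{horizon}}\left(|\nabla\chi|^2-\Ric_g(\partial_\zeta,\partial_\zeta)\,\chi^2\right)+o(s^2).
$$
By (\ref{bc}), the first derivative of $\MM-TS$ vanishes, and the terms in $\ddot\rho$ cancel from the second. We are left with
\begin{equation}\label{final}
\begin{split}
\frac{\m{d}^2}{\m{d}s^2}\bigg|_0(\MM-TS)={}&Q+W''+\int_\Sigma V\left(|\dot K|^2+\dot B^2\right)\\
&+\kappa\oint_{\m{horizon}}\left(|\nabla\chi|^2-\Ric_g(\partial_\zeta,\partial_\zeta)\,\chi^2\right).
\end{split}
\end{equation}
On our horizon, $-\Ric_g(\partial_\zeta,\partial_\zeta)=3+\rH^{-2}+O(\epsilon^2)>0$. Together with (\ref{QW}), this shows that (\ref{final}) is non-negative, and completes the proof of (C). Strict positivity is not possible, since the pattern can be rotated.

\section*{\large\textsf{6. The Vacuum Never Wrinklifies}}

Since $W$ can be negative, one might suspect that our black holes merely reflect an instability of AdS itself. We now rule this out by proving (A). The key is that \emph{the bulk mass controls the multipoles at infinity}:
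\begin{equation}\label{multi}
\|\rho_\ell\|^2\leq C_\ell\,M(1+M),
\end{equation}
where $C_\ell$ depends only on $\ell$. This holds for any complete, orientable $(\Sigma,g)$ with $R_g+6\geq E^2$ and $\m{div}\,E=0$, having an asymptotically hyperbolic end of finite mass in the sense of \cite{CH}. The topology is arbitrary, and further such ends are allowed, so black holes are included.

We use Witten's spinorial argument, in the form proved in \cite{CH}. Arrange two spinors as the columns of a $2\times2$ matrix, and let $\sigma_a$ be the Pauli matrices. Hyperbolic space carries a matrix $\Psi_0$ with $\nabla_a\Psi_0=\frac12\sigma_a\Psi_0$, $\det\Psi_0=1$ and $\Psi_0^\dagger\Psi_0=\sqrt{1+r^2}+r\,n^i\sigma_i$, where $n\in S^2$. On $\Sigma$ there is a solution of $\sigma^a\nabla_a\Psi=\frac32\Psi$ such that $\Psi-\Psi_0$ is in $H^1$ in the chosen end, and $\Psi$ is in $H^1$ elsewhere. It satisfies
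\begin{equation}\label{witten}
M=\int_\Sigma\left(|\EE|^2+\tfrac12N(R_g+6)\right),\qquad \EE_a=\nabla_a\Psi-\tfrac12\sigma_a\Psi,\qquad N=\tfrac12\tr\Psi^\dagger\Psi .
\end{equation}
Hence $\int|\EE|^2\leq M$ and $\int NE^2\leq2M$. Moreover, $M=0$ only for hyperbolic space.

Define
$$
D=\det\Psi,\qquad Z_a=\tfrac12\tr(\Psi^\dagger\sigma_a\Psi),\qquad X^i=\tfrac12\tr(\sigma^i\Psi^\dagger\Psi).
$$
Pauli algebra and the Dirac equation give
$$
|Z|^2=|X|^2=N^2-|D|^2,\qquad \m{div}\,Z=3N,\qquad |\nabla N-Z|,\ |\nabla D|\leq\sqrt{2N}\,|\EE| .
$$
In the rest of this Section, $C$ denotes absolute constants. We need two integral bounds. The first comes from
$$
\m{div}\,\frac{Z}{(1+N)^3}=\frac{3\left(N+|D|^2-Z\cdot(\nabla N-Z)\right)}{(1+N)^4}\geq\frac{N}{(1+N)^4}-C|\EE|^2 .
$$
This vector field has flux $4\pi$ through the chosen end, and none through the others, where it is integrable. For the second, put $d=|D-1|\leq1+N$. Then
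$$
\m{div}\,\frac{d^2Z}{(1+N)^2}\geq\frac{d^2N-Cd\,N^{3/2}|\EE|}{(1+N)^2}\geq\frac{d^2N}{2(1+N)^2}-C|\EE|^2 .
$$
This vector field is bounded by $C|\Psi-\Psi_0|^2$ far out in the chosen end, and by $N$ elsewhere. It is therefore integrable, and has no flux. Integrating the two inequalities, we get
\begin{equation}\label{vol}
\int\frac{N}{(1+N)^4}\leq C(1+M),\qquad \int\frac{d^2N}{(1+N)^2}\leq CM .
\end{equation}

Now consider the map $x=X/(1+N)$ from $\Sigma$ to the unit ball. In hyperbolic space it gives the Poincar\'e coordinates, and in general it tends to $n$ at infinity. At any point, rotations of the frame and of the ball bring $\Psi$ to a phase times a non-negative diagonal matrix. Up to terms bounded by $C\sqrt N|\EE|/(1+N)$, the derivative of $x$ is then diagonal, with entries
$$
\frac{|D|}{1+N},\qquad\frac{|D|}{1+N},\qquad\frac{N+|D|^2}{(1+N)^2}.
$$
Since $|D|\leq N$, each is at most $N(1+|D|)/(1+N)^2$. By (\ref{vol}),
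\begin{equation}
\int\frac{|\nabla x|^2}{N}\leq C\int\left(\frac{N(1+d^2)}{(1+N)^4}+|\EE|^2\right)\leq C(1+M).
\end{equation}

Extend $Y\in\mathcal{H}_\ell$ to the ball as a homogeneous harmonic polynomial. Gauss's law gives $\oint\rho Y=\int E\cdot\nabla[Y(x)]$. The other ends do not contribute, because there $|E\,Y(x)|$ is bounded by a multiple of $NE^2+N$, which is integrable. Thus
$$
\left(\oint\rho Y\right)^2\leq\sup_{|x|\leq1}|\partial Y|^2\int NE^2\int\frac{|\nabla x|^2}{N},
$$
and (\ref{multi}) follows on taking $Y=\rho_\ell$.

Finally, let $c\geq1$ and $a\leq a_\ell:=\min(1/3,\,1/2C_\ell)$. The quadratic part of $W$ is positive on every non-constant harmonic of degree other than $\ell$. So
$$
W\geq-\frac a2\|\rho_\ell\|^2+\frac{\|\rho_\ell\|^4}{16\pi}\geq-\pi a^2>-\frac12 .
$$
If $M\geq1$, this gives $\MM\geq M/2$. If $M\leq1$, then (\ref{multi}) gives $W\geq-aC_\ell M\geq-M/2$, with the same conclusion. If $\MM=0$, then $M=0$, the slice is hyperbolic space, and $K$, $E$ and $B$ vanish by (\ref{con}). This proves (A).

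\section*{\large\textsf{7. Conclusion: Wrinkles Can Be Preferred}}

We have exhibited rotationally invariant theories in which AdS is the ground state, every large round black hole is unstable, and stable black holes with wrinkled horizons have more entropy at the same mass. The multipole order of the wrinkles can be as high as one likes. These black holes also have lower free energy than AdS-Schwarzschild, and they can be arbitrarily large; \cite{HY} proves that both are impossible for the spherical scalar hair considered there. A positive energy theorem, then, does not protect a horizon against wrinklification.

The limits of the result should be kept in view. The boundary condition is designed for the purpose, and we have not derived it from string theory. For given couplings, the construction covers a finite range of temperatures, though that range can be made arbitrarily wide. Stability has been established at second order; we have not shown that the unstable round black hole evolves to our solution, or that ours has the greatest entropy of all. And the wrinkles are smooth and shallow. Whether a theory with a stable vacuum can favour deep ones, let alone the fractal horizons of \cite{barrow}, remains open.

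\end{document}
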